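\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\st{\mathrm{st}}
\def\pst{\mathrm{pst}}

\theoremstyle{remark}
\newtheorem*{pb}{Problem}
\theoremstyle{plain}
\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{lm}[thry]{Lemma}
\newtheorem{co}[thry]{Corollary}
\newtheorem*{th-main}{Theorem \ref{main}}
\newtheorem*{th-RS}{Theorem (Thullen--Remmert--Stein \cite{RS})}

\begin{document}

\title[Linear cycles in flip passages]{Linear cycles in flip passages and the homological boundary of an analytic set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\hat Q_f$ be a blow up flip passage, and let $Z$ be a pure $k$-dimensional analytic set in its interior. A theorem of Teleman expresses the homological boundary of $Z$ in terms of the proper transform $\tilde Z$ of $Z$ in a line bundle $Q$. We give a short proof of this theorem. Near the wall, the Borel--Moore class of $\tilde Z$ is an integral combination of linear cycles. These cycles are the proper transforms of smaller flip passages, which are manifolds with boundary, so for them the formula is a comparison of two orientations.

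The proof also applies to analytic sets defined only near $\partial\hat Q_f$, which is the situation met in instanton moduli spaces over non-K\"ahlerian surfaces.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $X$ be a Gauduchon surface with $b_1(X)=1$, $p_g(X)=0$, and let ${\mathcal M}^\pst$ be a moduli space of polystable rank 2 bundles on $X$ with fixed determinant and $c_1\notin 2H^2(X,\Z)$. The complement of the stable part ${\mathcal M}^\st$ is a union of circles of reductions. Blowing up a circle of regular reductions creates a boundary component, in which every analytic cycle of ${\mathcal M}^\st$ has a homological boundary. In \cite{Te2} Teleman computes these boundaries, and uses them to obtain incidence relations between families of extensions on class VII surfaces. By his holomorphic model theorem \cite[Theorem 1.1]{Te1}, the computation can be carried out in the following model.

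Let $E'$, $E''$ be holomorphic Hermitian bundles of ranks $r'>0$, $r''>0$ over a Riemann surface $B$. Let $f:B\to\R$ be a smooth function for which $0$ is a regular value and $C:=f^{-1}(0)$ is a circle. We orient $C$ as the boundary of $\{f\geq 0\}$, and we put $F':=E'|_C$, $F'':=E''|_C$. The group $\C^*$ acts on $E'\oplus E''$ by $\zeta\cdot(y',y'')=(\zeta y',\zeta^{-1}y'')$, and $S^1$ preserves the hypersurface $Z(m^f)$ given over $b\in B$ by
\begin{equation}\label{level}
f(b)=\tfrac12\big(\|y''\|^2-\|y'\|^2\big)\ .
\end{equation}
The {\it blow up flip passage} $\hat Q_f$ is the $S^1$-quotient of the spherical blow up of $Z(m^f)$ along its fixed circle $C$. Its boundary is $\P(F'\oplus\bar F'')$. Its interior is the complex manifold $Q^s_f=E^s_f/\C^*$, where $E^s_f\subset E'\oplus E''$ is defined over $b$ by
$$y'\neq0\ \hbox{ if }f(b)\leq0\ ,\qquad y''\neq0\ \hbox{ if }f(b)\geq0\ .$$

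\begin{pb} Given a pure $k$-dimensional analytic set $Z\subset Q^s_f$, compute the boundary $\delta[Z]\in H_{2k-1}(\P(F'\oplus\bar F''),\Z)$ of its Borel--Moore fundamental class $[Z]$.
\end{pb}

Put $P':=\P(E')$, $P'':=\P(E'')$, $B_\pm:=\{\pm f>0\}$. The equations $y''=0$ and $y'=0$ cut out in $Q^s_f$ the submanifolds $P'_-:=P'|_{B_-}$ and $P''_+:=P''|_{B_+}$. We write
$$P:=P'_-\cup P''_+\ ,\qquad D:=P'\times_BP''\ ,\qquad D_b:=P'_b\times P''_b\ .$$
Let $Q$ be the total space of the line bundle over $D$ whose fiber at a pair of lines $(\ell',\ell'')$ is $\ell'\otimes\ell''$, and regard $D$ as its zero section. The formula $(\C y',\C y'',y'\otimes y'')\mapsto[y',y'']$ defines a biholomorphism $j_1:Q\setminus D\to Q^s_f\setminus P$. We will prove the main result of \cite{Te2}, which is Theorem 3.9 of that article:

\begin{th-main}
Let $Z\subset Q^s_f$ be an analytic set of pure dimension $k\geq1$ with $\dim(Z\cap P)<k$. Then
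\begin{enumerate}
\item The closure $\tilde Z$ of $j_1^{-1}(Z\setminus P)$ in $Q$ is analytic of pure dimension $k$, and $\dim(\tilde Z\cap D)<k$,
\item For any $x\in C$ one has, in $H_{2k-1}(\P(F'\oplus\bar F''),\Z)$,
$$\delta[Z]=[C]\otimes J^{E''_x}_{E'_x}\big([\tilde Z]\cdot D_x\big)\ .$$
\end{enumerate}
\end{th-main}

Here $J^{E''_x}_{E'_x}$ is the join morphism, whose definition is recalled in section \ref{join}.

The only earlier proof we know is the original one. For the second statement it performs a further spherical blow up, that of $Q$ along $W:=D|_C$, and establishes a general boundary formula for spherical blow ups by means of the Thom isomorphism. It then constructs an explicit continuous map $\hat Q_W\to\hat Q_f$, and identifies the restriction of this map to the boundary with the join correspondence, using an equivariant diffeomorphism $S^2\to\P^1$. The boundary of the whole space $Q^s_f$ is obtained as a consequence \cite[Corollary 3.10]{Te2}.

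We proceed in the opposite direction, and need none of these four steps. The boundary of $Q^s_f$ can be read off from one Jacobian (Lemma \ref{orient}). This special case implies the general one. Indeed, both sides of the formula are additive functions of the class of $\tilde Z$ in $H^{BM}_{2k}(Q,\Z)$, and near $C$ this group is generated by the proper transforms of the flip passages of subbundles of $E'$ and $E''$. The argument is purely topological, and gives the formula for every class of even degree in $Q$ (Proposition \ref{allclasses}).

Several ingredients are not new. The maps of section \ref{modif} and the argument for the first statement of the theorem, which rests on the Remmert--Stein theorem, are those of \cite{Te2}, slightly shortened. Fiberwise, $Q$ is the usual common blow up of the two sides of a flip (see \cite{Th}). The values of the join morphism in Lemma \ref{joinlemma} are given in \cite[Remark 3.7]{Te2}, and the description of $Z(m^f)$ as a graph over a collar of $C$ appears in \cite[section 2.2]{Te1}. Testing an additive identity on linear subspaces is a classical device of intersection theory. What we add is the reduction of the theorem to smaller flip passages. All the auxiliary statements about flip passages are proved below.

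\section{Flip passages}

\subsection{The modification $c_1$}\label{modif}

Let $T$ be the total space of $E'\otimes E''$, with zero section $B$. A point of $Q$ is a triple $(\ell',\ell'',\tau)$ with $\tau\in\ell'\otimes\ell''$. The map
$$c:Q\to T\ ,\qquad c(\ell',\ell'',\tau):=\tau$$
is proper, because $Q$ is closed in $D\times_BT$. One has $c^{-1}(B)=D$ and $c^{-1}(C)=W$, and $c$ identifies $Q\setminus D$ with the closed submanifold of rank one tensors in $T\setminus B$.

\begin{lm}\label{c1}
The map $j_1$ extends to a proper holomorphic map $c_1:Q\setminus W\to Q^s_f$ over $B$, and $c_1^{-1}(P)=D\setminus W$.
\end{lm}
\begin{proof}
Using local holomorphic generators $a'$, $a''$ of $\ell'$, $\ell''$, write $\tau=u\,a'\otimes a''$. Over $b\in B$ put
$$c_1(\ell',\ell'',\tau):=\begin{cases}[a',ua'']&\hbox{if }u\neq0\hbox{ or }f(b)<0\ ,\\ [ua',a'']&\hbox{if }u\neq0\hbox{ or }f(b)>0\ .\end{cases}$$
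These expressions do not depend on the generators, agree with $j_1$ for $u\neq0$, and lie in $P$ for $u=0$. The map $c_2:Q^s_f\to T\setminus C$, $[y',y'']\mapsto y'\otimes y''$, satisfies $c_2\circ c_1=c$. Hence, for compact $K\subset Q^s_f$, the set $c_1^{-1}(K)$ is closed in the compact subset $c^{-1}(c_2(K))$ of $Q\setminus W$.
\end{proof}

\subsection{The orientation of the boundary}

We say that $(E',E'',f)$ are {\it product data} if $B=C\times(-\varepsilon,\varepsilon)$ as a smooth manifold, $f(s,t)=t$, and $E'=B\times V'$, $E''=B\times V''$ as holomorphic Hermitian bundles. Boundaries are oriented with the outer normal first. In particular $(s,t)$ are positive coordinates on $B$ when $s$ is a positive coordinate on $C$.

\begin{lm}\label{orient}
For product data, the orientation induced on $\partial\hat Q_f=C\times\P(V'\oplus\bar V'')$ by the complex orientation of $Q^s_f$ is $(-1)^{r''-1}$ times the product orientation.
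\end{lm}
\begin{proof}
By (\ref{level}), a point of $Z(m^f)$ is determined by $(s,y',y'')$, the only constraint being $\big|\|y''\|^2-\|y'\|^2\big|<2\varepsilon$. The group $S^1$ acts by scalars on $(y',\bar y'')\in V'\oplus\bar V''$, and the spherical blow up introduces polar coordinates, with radius $\rho:=\|(y',y'')\|$. Thus $\hat Q_f$ is an open subset of
$$N:=C\times[0,\infty)\times\P(V'\oplus\bar V'')$$
which meets every $\rho$-half-line in an interval containing $0$. In particular $Q^s_f$ is connected. Since $(-\partial_\rho,\partial_s)$ and $(\partial_s,\partial_\rho)$ define the same orientation, the product orientation of $N$ induces the product orientation of $\partial N$. It remains to compare the orientations of $N$ and $Q^s_f$ at one point.

Put $j:=r''-1$, and write $y''=(z_0,\dots,z_j)$ in an orthonormal basis. Where $z_0\neq0$, positive coordinates on $N$ are $(s,\rho,\alpha,\beta)$, with
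$$\alpha:=y'/\bar z_0\ ,\qquad \beta:=(\bar z_1/\bar z_0,\dots,\bar z_j/\bar z_0)\ .$$
Positive coordinates on $Q^s_f$ are given by the $\C^*$-invariant functions
$$\big(s,\ t,\ z_0y',\ z_1/z_0,\dots,z_j/z_0\big)=\big(s,\ \tfrac12\rho^2-\lambda\|\alpha\|^2,\ \lambda\alpha,\ \bar\beta\big)\ ,$$
where $\lambda:=|z_0|^2=\rho^2/(1+\|\alpha\|^2+\|\beta\|^2)$. At a point with $\alpha=0$ and $\rho>0$ the differential of this coordinate change is $(ds,\rho\,d\rho,\lambda\,d\alpha,d\bar\beta)$. Its determinant has the sign $(-1)^j$.
\end{proof}

\section{The homological boundary of an analytic set $Z\subset Q^s_f$}

\subsection{Borel--Moore classes and proper transforms}

From now on all coefficients are in $\Z$. We use the standard properties of Borel--Moore homology \cite{BH}, \cite[section 19.1]{Fu}: proper direct images, restriction to open sets, the long exact sequence of a closed subset, their compatibility with each other, and Poincar\'e duality. An analytic set of pure dimension $k$ has a fundamental class in $H^{BM}_{2k}$, and this group vanishes for analytic sets of smaller dimension.

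We denote by $\delta:H^{BM}_{2k}(Q^s_f)\to H_{2k-1}(\partial\hat Q_f)$ the connecting morphism. If $\hat S\subset\hat Q_f$ is a properly embedded oriented submanifold with $\partial\hat S=\hat S\cap\partial\hat Q_f$ and interior $S$, then $\delta[S]=[\partial\hat S]$. For $\xi\in H^{BM}_{2k}(Q)$, the intersection $\xi\cdot D_x\in H_{2k-4}(D_x)$ is obtained by restricting the Poincar\'e dual of $\xi$ to $D_x$ and taking the cap product with $[D_x]$. The degrees being even, no sign convention is involved here.

By Lemma \ref{c1} we can form the composition
$$\kappa:H^{BM}_{2k}(Q)\longrightarrow H^{BM}_{2k}(Q\setminus W)\xrightarrow{\ c_{1*}\ }H^{BM}_{2k}(Q^s_f)\ .$$

\begin{lm}\label{push}
Let $Z\subset Q^s_f$ be analytic of pure dimension $k$ with $\dim(Z\cap P)<k$. Suppose that the closure $\tilde Z$ of $j_1^{-1}(Z\setminus P)$ in $Q$ is analytic of pure dimension $k$. Then $\kappa[\tilde Z]=[Z]$.
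\end{lm}
\begin{proof}
By continuity $c_1$ maps $\tilde Z\setminus W$ into $Z$. This map is proper, and is an isomorphism over $Z\setminus P$. Therefore $c_{1*}[\tilde Z\setminus W]$ and $[Z]$, regarded as elements of $H^{BM}_{2k}(Z)$, have the same restriction to $Z\setminus P$. This restriction morphism is injective, because $H^{BM}_{2k}(Z\cap P)=0$.
\end{proof}

\subsection{The join morphism}\label{join}

Fix $x\in C$ and put $V':=E'_x$, $V'':=E''_x$. Let $p:R\to D_x$ be the bundle whose fiber at $(\ell',\ell'')$ is the complex projective line $\P(\ell'\oplus\bar\ell'')$, and let $q:R\to\P(V'\oplus\bar V'')$ be the map given on each fiber by the inclusion. The join morphism of \cite{Te2} is
$$J=J^{E''_x}_{E'_x}:=q_*\circ\sigma:H_{2l}(D_x)\to H_{2l+2}(\P(V'\oplus\bar V''))\ ,$$
where $\sigma$ is the Gysin morphism of $p$. It sends the class of a closed oriented submanifold $A$ to the class of $p^{-1}(A)$, oriented by $A$ and by the complex orientation of the fibers.

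Denote by $u_l$, $v_l$, $w_l$ the classes of $l$-dimensional linear subspaces in $\P(V')$, $\P(V'')$, $\P(V'\oplus\bar V'')$ respectively. The class $[C]\otimes w_l\in H_{2l+1}(\P(F'\oplus\bar F''))$ is represented by $C\times\P^l$ in any trivialization of $F'\oplus\bar F''$.

\begin{lm}\label{joinlemma}
One has $J(u_i\otimes v_j)=(-1)^jw_{i+j+1}$ for $0\leq i<r'$, $0\leq j<r''$.
\end{lm}
\begin{proof}
Let $U'\subset V'$, $U''\subset V''$ be subspaces of dimensions $i+1$, $j+1$. The manifold $p^{-1}(\P(U')\times\P(U''))$ is a holomorphic $\P^1$-bundle over $\P(U')\times\P(\bar U'')$, and $q$ maps it birationally onto $\P(U'\oplus\bar U'')$. The identification $\P(U'')=\P(\bar U'')$ has degree $(-1)^j$.
\end{proof}

\subsection{Reduction to linear cycles}

\begin{pr}\label{allclasses}
For every class $\xi\in H^{BM}_{2k}(Q)$ one has
\begin{equation}\label{formula}
\delta\kappa(\xi)=[C]\otimes J(\xi\cdot D_x)\ .
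\end{equation}
\end{pr}
\begin{proof}
Neither side changes when $B$ is replaced by an open neighborhood of $C$ and $\xi$ by its restriction. So we may assume that $B=C\times(-\varepsilon,\varepsilon)$ and $f(s,t)=t$. Choose smooth unitary trivializations $E'\simeq B\times V'$, $E''\simeq B\times V''$ which are the identity over $x$. They identify $\hat Q_f$, $Q$ and $c_1$ with the corresponding objects for product data. The holomorphic structures of $E'$, $E''$ enter (\ref{formula}) only through the orientation of $Q$, and this orientation is preserved, because the trivializations are $\C$-linear on the fibers. We may therefore assume that we have product data.

Now $Q$ is the product of $B$ with a line bundle over $D_x$, hence it is homotopy equivalent to $C\times D_x$. Since $D_x$ has no odd cohomology, the projection $\pi:Q\to D_x$ induces isomorphisms on cohomology in even degrees. By Poincar\'e duality, $H^{BM}_{2k}(Q)$ is generated by the classes of the {\it linear cycles}
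$$Q_{ij}:=\pi^{-1}\big(\P(U')\times\P(U'')\big)\ ,\qquad i+j+2=k\ ,$$
where $U'\subset V'$, $U''\subset V''$ are non-zero subspaces of dimensions $i+1$, $j+1$. (For $k=1$ the group vanishes.) As $\pi$ is the identity on $D_x$, we have $[Q_{ij}]\cdot D_x=u_i\otimes v_j$. Both sides of (\ref{formula}) are additive, so it suffices to treat $\xi=[Q_{ij}]$.

Let $\hat S\subset\hat Q_f$ be the blow up flip passage of the product data $(B\times U',B\times U'',f)$. Its boundary is $C\times\P(U'\oplus\bar U'')$, and its interior $S$ is a closed $k$-dimensional complex submanifold of $Q^s_f$. One has $\dim(S\cap P)=\max(i,j)+1<k$ and $j_1^{-1}(S\setminus P)=Q_{ij}\setminus D$, so $\kappa[Q_{ij}]=[S]$ by Lemma \ref{push}. Lemma \ref{orient}, applied to $\hat S$, and Lemma \ref{joinlemma} now give
\[\delta\kappa[Q_{ij}]=[\partial\hat S]=(-1)^j[C]\otimes w_{i+j+1}=[C]\otimes J(u_i\otimes v_j)\ .\qedhere\]
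\end{proof}

\subsection{The closure of an analytic set and the boundary of its class}

The analytic input is the following classical extension theorem.

\begin{th-RS}
Let $A$ be an irreducible analytic set in a complex manifold $M$, and let $Y$ be an analytic set of pure dimension $k$ in $M\setminus A$. If $\dim A<k$, or if $\dim A=k$ and $A\not\subset\bar Y$, then the closure $\bar Y$ is analytic in $M$.
\end{th-RS}

\begin{thry}\label{main}
Let $Z\subset Q^s_f$ be an analytic set of pure dimension $k\geq1$ with $\dim(Z\cap P)<k$. Then
\begin{enumerate}
\item The closure $\tilde Z$ of $j_1^{-1}(Z\setminus P)$ in $Q$ is analytic of pure dimension $k$, and $\dim(\tilde Z\cap D)<k$,
\item For any $x\in C$ one has $\delta[Z]=[C]\otimes J^{E''_x}_{E'_x}\big([\tilde Z]\cdot D_x\big)$.
\end{enumerate}
\end{thry}
\begin{proof}
(1) The set $Y:=c(j_1^{-1}(Z\setminus P))$ is analytic of pure dimension $k$ in $T\setminus B$, and $\bar Y=c(\tilde Z)$ because $c$ is proper. We apply the extension theorem with $M=T$, $A=B$. For $k\geq2$ there is nothing to check. For $k=1$, let $b\in\bar Y\cap(B\setminus C)$. Then $\tilde Z$ contains a point of $D_b$, and $c_1$ maps this point to a point of $Z\cap P$ over $b$. Since $Z\cap P$ is countable, so is $\bar Y\cap(B\setminus C)$, and $B\not\subset\bar Y$.

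Thus $\bar Y$ is analytic in all cases. The closure $\tilde Z$ of $j_1^{-1}(Z\setminus P)=c^{-1}(\bar Y)\setminus D$ is the union of those irreducible components of $c^{-1}(\bar Y)$ which are not contained in $D$. Each of them has dimension $k$, and meets $D$ in a proper analytic subset.

(2) By (1) and Lemma \ref{push} we have $[Z]=\kappa[\tilde Z]$. Apply Proposition \ref{allclasses} to $\xi=[\tilde Z]$.
\end{proof}

\section{Applications}

The holomorphic model theorem identifies a neighborhood of a boundary component of the blow up moduli space with a neighborhood $O$ of $\partial\hat Q_f$, holomorphically on the interiors. An analytic set in ${\mathcal M}^\st$ therefore gives only an analytic set in $O\setminus\partial\hat Q_f$, and this set may have components in $P$. The method above covers this situation as well.

On $Z(m^f)$ one has $\rho^4=4f^2+4\|y'\otimes y''\|^2$. Hence, after shrinking $B$ and $O$, we may assume that $B=C\times(-\varepsilon,\varepsilon)$ with $f(s,t)=t$, and that $O$ is defined by $\|y'\otimes y''\|<\varepsilon$. Replace $Q^s_f$ by $O\setminus\partial\hat Q_f$, and replace $T$ and $Q$ by their open ball bundles of radius $\varepsilon$. The maps $c$ and $c_1$ remain proper, and the homotopy type of $Q$ does not change. So the proofs of Proposition \ref{allclasses} and Theorem \ref{main} apply as they stand.

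Let $Z\subset O\setminus\partial\hat Q_f$ be any analytic set of pure dimension $k\geq1$. Let $Z'$, $Z''$ be the unions of its irreducible components contained in $P'_-$, $P''_+$ respectively, and let $Z_0$ be the union of the other components. Choose $b_\pm\in B_\pm$. Let $d'$ be the degree of the class $[Z']\cdot P'_{b_-}$, computed in $P'_-$, and let $d''$ be the degree of $[Z'']\cdot P''_{b_+}$, computed in $P''_+$. Finally write
$$[\tilde Z_0]\cdot D_x=\sum_{i+j=k-2}n_{ij}\,u_i\otimes v_j\ .$$

\begin{co}
With these notations one has
$$\delta[Z]=\Big(\sum_{i+j=k-2}(-1)^jn_{ij}-d'+(-1)^{k-1}d''\Big)\,[C]\otimes w_{k-1}\ .$$
\end{co}
\begin{proof}
The contribution of $Z_0$ is given by Theorem \ref{main} and Lemma \ref{joinlemma}. Suppose that $Z'\neq\emptyset$. In a smooth unitary trivialization $P'_-=B_-\times\P(V')$, so Poincar\'e duality gives $[Z']=d'\,[B_-\times\P(U')]$ for a $k$-dimensional subspace $U'\subset V'$. In the model $N$ used in the proof of Lemma \ref{orient}, the closure of this linear cycle is $C\times[0,\sqrt{2\varepsilon})\times\P(U'\oplus0)$, with $t=-\rho^2/2$. Its boundary is therefore $-[C]\otimes w_{k-1}$. For $Z''$ the argument is the same, except that $t=\rho^2/2$ and that the identification $\P(U'')=\P(0\oplus\bar U'')$ has degree $(-1)^{k-1}$.
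\end{proof}

For $Z=P'_-$ and $Z=P''_+$ this recovers the formulae of \cite[Remark 3.8]{Te2}.

\begin{thebibliography}{Te2}

\bibitem[BH]{BH} Borel, A.; Haefliger, A.: {\it La classe d'homologie fondamentale d'un espace analytique}, Bull. Soc. Math. France 89 (1961), 461--513.

\bibitem[Fu]{Fu} Fulton, W.: {\it Intersection theory}, second edition, Springer (1998).

\bibitem[RS]{RS} Remmert, R.; Stein, K.: {\it \"Uber die wesentlichen Singularit\"aten analytischer Mengen}, Math. Ann. 126 (1953), 263--306.

\bibitem[Te1]{Te1} Teleman, A.: {\it Instanton moduli spaces on non-K\"ahlerian surfaces. Holomorphic models around the reduction loci}, arXiv:1411.4985.

\bibitem[Te2]{Te2} Teleman, A.: {\it Analytic cycles in flip passages and in instanton moduli spaces over non-K\"ahlerian surfaces}, arXiv:1501.01651.

\bibitem[Th]{Th} Thaddeus, M.: {\it Geometric invariant theory and flips}, J. Amer. Math. Soc. 9 (1996), 691--723.

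\end{thebibliography}

\end{document}
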